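\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Spectral inequalities in the plane]{Spectral inequalities and null controllability in the plane with Dini continuous leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove spectral inequalities for $\rho^{-1}(-\dv(A\nabla)+V)$ in the plane and in bounded planar domains, where $A$ is only Dini continuous and $\rho$, $V$ are bounded and measurable. We also show that the associated heat equation is null controllable in any positive time. In dimension three and higher, both conclusions fail in every H\"older class. The main component is a three-ball inequality for weakly coupled systems of arbitrary size, obtained from a maximum principle for a suitable plurisubharmonic function of the solution. As a by-product, the heat equation with a bounded measurable density is null controllable in any dimension, with a cost that does not depend on the oscillations of the density.
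\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spectral inequalities for elliptic operators whose leading coefficients are not Lipschitz continuous. Let $H$ be a self-adjoint elliptic operator on a domain $D$ and let $P_\lambda(H)=\chi_{(-\infty,\lambda]}(H)$. A spectral inequality from a sensor set $\Omega\subset D$ is an estimate
\begin{equation}\label{spec}
\|\phi\|_{L^2(D)}\le C_0e^{C_1\lambda^\gamma}\|\phi\|_{L^2(\Omega)}\quad\text{for all }\phi\in\Ran(P_\lambda(H)).
\end{equation}
For smooth coefficients and open $\Omega$, it holds with $\gamma=\frac12$ on compact manifolds \cite{LR,JL}. Any exponent $\gamma<1$ makes the heat equation null controllable from $\Omega$, see \cite{LR,M10}.

The assumptions on $\Omega$ and on the potential have been weakened considerably. Measurable sensor sets were treated in \cite{BM} through the propagation of smallness of Logunov and Malinnikova \cite{LM}. Zhu \cite{Zhu} obtained \eqref{spec} from measurable sets for $-\triangle+V$ in $\R^n$ with growing or bounded potentials. See also \cite{LBM} for bounded potentials, \cite{MZ} for the line, and \cite{DLR} for manifolds of bounded curvature. The multidimensional results all lift $\phi$ to a solution of an elliptic equation in more variables, and they need the leading coefficients of that equation to be Lipschitz. The same regularity is needed in the parabolic Carleman estimates of \cite{FI}, although jumps across a smooth interface can be allowed \cite{LRR}.

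What happens below Lipschitz regularity depends on the dimension. For $n=1$, bounded measurable coefficients suffice for null controllability, by a theorem of Alessandrini and Escauriaza \cite{AE}. For $n\ge3$, unique continuation fails for H\"older coefficients \cite{P,KM}. Filonov \cite{F} even constructed an operator $-\dv(A\nabla)$ with a compactly supported eigenfunction and with $A\in C^{0,\alpha}$ for all $\alpha<1$. This excludes both \eqref{spec} and null controllability. The question of how rough the coefficients may be is discussed in \cite{Zu}, and the plane is the undecided case. Quasiconformal methods give unique continuation there for a single real solution of a scalar equation \cite{BN,A12}, and planar methods also give sharp or nearly sharp quantitative bounds \cite{KSW,LMNN}. They do not apply to sums of eigenfunctions. Lifting such a sum leads to a three-dimensional equation, for which the general theory is false. We are not aware of a planar null controllability theorem covering any class $C^{0,\alpha}$ with $\alpha<1$.

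We show that every H\"older exponent suffices in the plane, and that Dini continuity is already enough. We study
\[
H=\rho^{-1}\big(-\dv(A\nabla)+V\big)\quad\text{in }L^2(D,\rho\,dx)
\]
under the following hypotheses.

\textbf{Assumption (A)}: The function $\omega:[0,\infty)\to[0,\infty)$ is continuous, concave and nondecreasing, with
\begin{equation}\label{dini}
\omega(r)\ge\sqrt r\ \text{ for }r\le1,\qquad \int_0^1\frac{\omega(r)}r\,dr<\infty .
\end{equation}
For some $\Lambda\geq 1$, the real symmetric matrix $A$ satisfies
\begin{equation}\label{coef}
\Lambda^{-1}I\le A\le\Lambda I,\qquad |A(x)-A(y)|\le\Lambda\,\omega(|x-y|).
\end{equation}
The functions $\rho$ and $V$ are real and measurable, $\Lambda^{-1}\le\rho\le\Lambda$, and $V$ is bounded.

The first condition in \eqref{dini} is a normalization, since we may always add $\sqrt r$ to $\omega$.

\textbf{Assumption (B)}: For some $\delta\in(0,\frac12)$, one of the following holds.
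\begin{itemize}
\item $D=\R^2$, and for each $j\in\mathbb Z^2$ the set $\Omega$ contains a disc $B_\delta(z_j)\subset j+(-\frac12,\frac12)^2$.
\item $D\subset\R^2$ is bounded, open and connected, and $\partial D$ is locally the graph of a function whose derivative has modulus of continuity $\Lambda\omega$. The set $\Omega\subset D$ contains a disc $B_\delta(z_0)$, and $H$ carries the Dirichlet or the Neumann condition.
\end{itemize}

For $\mu\ge1$, let $\cN(\mu)$ be the unique solution $N>0$ of
\begin{equation}\label{defN}
N=\mu\,\omega(1/N).
\end{equation}
If $A\in C^{0,\alpha}$, we may take
\[
\omega(r)=r^\beta,\qquad \cN(\mu)=\mu^{\frac1{1+\beta}},\qquad\text{where }\beta=\min\{\alpha,\tfrac12\}.
\]

\begin{theorem}\label{th1}
Suppose that Assumptions (A) and (B) hold. For $\lambda\ge0$, set $\mu=2+\lambda+\|V\|_{L^\infty}$. Then
\begin{equation}\label{main}
\|\phi\|_{L^2(D)}\le e^{C\cN(\mu)\log\mu}\|\phi\|_{L^2(\Omega)}\quad\text{for all }\phi\in\Ran(P_\lambda(H)).
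\end{equation}
The constant $C$ depends only on $\omega$, $\Lambda$, $\delta$, and also on $D$ and $z_0$ if $D$ is bounded. In particular, if $A\in C^{0,\alpha}$ for some $\alpha>0$, then \eqref{spec} holds for every $\gamma>\max\{\frac23,\frac1{1+\alpha}\}$.
\end{theorem}

Next we consider the heat equation
\begin{equation}\label{heat}
\rho\,u_t-\dv(A\nabla u)+Vu=0\quad\text{in }D\times(0,T),\qquad u(\cdot,0)=u_0\in L^2(D),
\end{equation}
with the boundary condition of $H$.

\begin{theorem}\label{th2}
Suppose that Assumptions (A) and (B) hold. There are $c,C>0$, depending on the same data as in Theorem \ref{th1} and on $\|V\|_{L^\infty}$, with the following property. If $T,r\in(0,1]$ and $\int_0^r\omega(s)\frac{ds}s\le cT$, then every solution of \eqref{heat} satisfies
\begin{equation}\label{obs}
\|u(\cdot,T)\|_{L^2(D)}\le e^{C/r}\|u\|_{L^2(\Omega\times(0,T))}.
\end{equation}
If $A\in C^{0,\alpha}$, the constant in \eqref{obs} can be taken to be $e^{CT^{-1/\beta}}$.
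\end{theorem}

By \eqref{dini}, an admissible $r$ exists for each $T$. By duality \cite[Theorem 2.44]{C}, equation \eqref{heat} is therefore null controllable in every positive time by controls in $L^2(\Omega\times(0,T))$.

Our proof does not add a variable. We keep the equation in the plane and regard $\phi,H\phi,H^2\phi,\dots$ as the components of one solution of an infinite system. This is a way of using analyticity in time, in the spirit of \cite{T}. What is then needed is quantitative unique continuation for systems, with constants independent of the number of equations. Below, $|\cdot|$ denotes the $\ell^2$ norm and operators act on each component.

\begin{theorem}\label{th3}
Let $0<r<R$, and assume \eqref{dini} and \eqref{coef} in $B_{2R}\subset\R^2$. Let $U=(U_j)$ be a finite or infinite sequence of real functions in $H^1(B_{2R})$ such that $|U|\in L^2(B_{2R})$ and
\[
|\dv(A\nabla U)|\le\mu|U|\quad\text{in }B_{2R}
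\]
for some $\mu\ge1$. Then
\begin{equation}\label{three}
\|U\|_{L^2(B_R)}\le e^{C\cN(\mu)}\|U\|_{L^2(B_r)}^\theta\|U\|_{L^2(B_{2R})}^{1-\theta},
\end{equation}
where $C>0$ and $\theta\in(0,1)$ depend only on $\omega,\Lambda,r,R$.
\end{theorem}

The case of two components covers $\dv(A\nabla u)=Vu$ with a complex potential, which the real-variable methods above do not reach. For $\alpha\ge\frac12$ the constant is $e^{C\mu^{2/3}}$. Meshkov's example \cite{Me} shows that this cannot be improved even for $A=I$.

Let us explain the idea of the proof of Theorem \ref{th3}. As in \cite{BN,KSW,MZ}, a stream function turns $U$ into an almost holomorphic vector $F$. Where $F$ has frequency $N$, the roughness of $A$ produces an error in $\db F$ of relative size $N\omega(1/N)$. A Carleman estimate has to absorb the square of this error by the convexity of the weight, which is of size $N$. This requires $\alpha\geq\frac12$. However, the error acts in the same way on every real linear combination of the components. To exploit this, we replace $\log|F|$ by the average of $\log|\ell(F)|$ over random linear forms $\ell$ that are almost real. The rough error then contributes a divergence and a small remainder. We put the divergence into the weight, much as in the similarity principle of Bers and Vekua, and conclude by the maximum principle. The averaged function is the logarithm of a regularized Lie norm, and its Levi form is an instance of the Kac--Rice formula \cite{AW}.

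The passage from systems to spectral inequalities works in every dimension. Combined with a classical Carleman estimate, it gives the following result.

\begin{theorem}\label{th4}
Let $D\subset\R^n$, $n\geq 1$, be a bounded, connected, smooth domain and let $\Omega\subset D$ be open and nonempty. Let $A=I$, let $\rho$ and $V$ be as in Assumption (A), and impose the Dirichlet condition. Then \eqref{main} holds with $\cN(\mu)=\mu^{2/3}$, and \eqref{obs} holds for $T\le1$ with the constant $e^{C/T^2}$. The constants depend on $\rho$ only through $\Lambda$.
\end{theorem}

Thus $\rho(x/\eps)u_t-\triangle u=f\chi_\Omega$ is null controllable with a cost independent of $\eps$. L\'opez and Zuazua proved uniform null controllability for periodic densities in dimension one \cite{LZ}, and the multidimensional problem was left open, see \cite{Zu}. A recent one-dimensional treatment is given in \cite{BT}. Theorem \ref{th4} needs neither periodicity nor regularity of $\rho$.

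\begin{remark}
We do not settle the planar problem for merely bounded measurable $A$. Our sensor sets must contain discs, whereas \cite{Zhu,LBM} allow sets of positive measure for Lipschitz coefficients. We also do not know whether the exponent in \eqref{main} is optimal.
\end{remark}

The paper is organized as follows. Section 2 contains the proof of Theorem \ref{th3} and a global version of it. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th4} in Section 4. Constants denoted by $C$ may change between lines. They never depend on $\mu$, on the large parameter $N$, or on the number of components of $U$.

\section{Proof of the three-ball inequality}

We begin with some elementary facts. The function $N\mapsto N/\omega(1/N)$ is strictly increasing, and it grows at least by a factor $K\geq 1$ when $N$ is multiplied by $K$. Together with \eqref{dini}, this gives
\begin{equation}\label{Nprop}
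\mu^{2/3}\le\cN(\mu)\le\omega(1)\mu,\qquad \cN(K\mu)\le K\cN(\mu)\quad\text{for }K,\mu\ge1 .
\end{equation}
In particular, powers of $\mu$ can be absorbed into $e^{C\cN(\mu)}$. Since $\frac12\omega(r)\log\frac1r\le\int_r^{\sqrt r}\omega(s)\frac{ds}s$, we also have
\begin{equation}\label{loglim}
\omega(1/N)\log N\to0\quad\text{as }N\to\infty .
\end{equation}

We will use the gradient estimate for Dini coefficients \cite{DK,DEK}. Suppose that $A$ satisfies \eqref{coef} and $u\in H^1(B_2)$ solves $\dv(A\nabla u)=g+\dv h$, where $g$ is bounded and $h$ has a Dini modulus of continuity $\omega_h$. Then $u\in C^1(\overline{B_1})$ and
\begin{equation}\label{schauder}
\sup_{B_1}|\nabla u|\le C\Big(\|u\|_{L^2(B_2)}+\|g\|_{L^\infty}+\|h\|_{L^\infty}+\int_0^1\frac{\omega_h(s)}s\,ds\Big).
\end{equation}
The same holds in half-discs if $u$ vanishes on the flat part of the boundary. Let $U$ take values in $\R^d$. Rescaling \eqref{schauder} and applying it to $e\cdot U$ for all unit vectors $e$, we obtain, with $C$ independent of $d$,
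\begin{equation}\label{grad}
\sup_{B_r}|\nabla U|\le C\Big(r^{-1}\sup_{B_{2r}}|U|+r\sup_{B_{2r}}|\dv(A\nabla U)|\Big),\qquad 0<r\le1 .
\end{equation}

We now construct the substitute for $\log|\zeta|$. For a smooth real function $p$ on an open subset of $\C^d$, write $p_j=\partial p/\partial\zeta_j$ and $p_{j\bar k}=\partial^2p/\partial\zeta_j\partial\bar\zeta_k$.

\begin{lemma}\label{lem-p}
For every $d\geq 1$ and $\tau\in(0,1]$, there is a smooth real function $p$ on $\C^d\setminus\{0\}$ such that
\begin{equation}\label{p1}
|\zeta|\le e^{p(\zeta)}\le2|\zeta|,\qquad \Big|\sum_jp_j(\zeta)\xi_j\Big|\le\frac{2|\xi|}{|\zeta|}.
\end{equation}
Moreover, $\sum_{j,k}p_{j\bar k}(\zeta)\xi_j\bar\xi_k=q_\zeta(\xi)^2$, where $q_\zeta$ is a complex seminorm on $\C^d$ with
\begin{equation}\label{p2}
q_\zeta(\zeta)=0,\qquad q_\zeta(\xi)\le\frac{|\xi|}{\sqrt\tau\,|\zeta|},\qquad q_\zeta(\bar\xi)\le q_\zeta(\xi)+\frac{\sqrt\tau\,|\xi|}{|\zeta|}.
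\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in\C^d$, define a real linear map $T_\zeta:\R^d\times\R^d\to\C=\R^2$ by
\[
T_\zeta(c,c')=\sum_j(c_j+i\tau c_j')\zeta_j .
\]
Let $\lambda_1,\lambda_2\ge0$ be the eigenvalues of the Gram matrix of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, so that $\lambda_1+\lambda_2=|\zeta|^2$. Multiplication by $i$ is a rotation by a right angle. Hence $\Gamma=T_\zeta T_\zeta^*$ has eigenvalues $\lambda_1+\tau^2\lambda_2$ and $\lambda_2+\tau^2\lambda_1$, and
\begin{equation}\label{Gamma}
\operatorname{tr}\Gamma=(1+\tau^2)|\zeta|^2,\qquad \det\Gamma\ge\tau^2|\zeta|^4 .
\end{equation}
Let $s_1,s_2$ be the singular values of $T_\zeta$ and put
\[
p(\zeta)=\log(s_1+s_2)=\tfrac12\log\big(\operatorname{tr}\Gamma+2\sqrt{\det\Gamma}\big).
\]
By \eqref{Gamma}, $p$ is smooth for $\zeta\ne0$ and $|\zeta|\le e^p\le2|\zeta|$. Since $e^p$ is the trace norm of $T_\zeta$, it is a norm on $\C^d=\R^{2d}$. So the derivative of $p$ in the real direction $\xi$ is at most $2|\xi|/|\zeta|$ in absolute value. This proves \eqref{p1}.

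Let $X$ be a standard Gaussian vector in $\R^{2d}$. Jensen's formula gives
\[
\frac1{2\pi}\int_0^{2\pi}\log|s_1\cos t+is_2\sin t|\,dt=\log\frac{s_1+s_2}2 .
\]
Therefore $p(\zeta)$ and $\E\log|T_\zeta X|$ differ by a constant. The latter is the limit of $\frac12\E\log(|T_\zeta X|^2+\eta^2)$ as $\eta\to0$. Since $T_\zeta X$ is complex linear in $\zeta$, the Levi form of this approximation in the direction $\xi$ is
\begin{equation}\label{approx}
\E\,\frac{\eta^2\,|T_\xi X|^2}{2(|T_\zeta X|^2+\eta^2)^2}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker T_\zeta$. The vector $\Pi X$ is independent of $T_\zeta X$, and $X-\Pi X$ is a linear function of $T_\zeta X$. Thus the conditional expectation of $|T_\xi X|^2$ given $T_\zeta X=w$ equals $\|T_\xi\Pi\|_{HS}^2+O(|w|^2)$. The density of $T_\zeta X$ at the origin is $(2\pi\sqrt{\det\Gamma})^{-1}$, and $\frac12\eta^2(|w|^2+\eta^2)^{-2}$ is an approximate identity of mass $\frac\pi2$. Hence \eqref{approx} converges, locally uniformly in $\zeta\ne0$, to $q_\zeta(\xi)^2$, where
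\[
q_\zeta(\xi)=\frac{\|T_\xi\Pi\|_{HS}}{2(\det\Gamma)^{1/4}}.
\]
This identifies the Levi form of $p$.

Clearly $q_\zeta$ is a complex seminorm with $q_\zeta(\zeta)=0$. The second bound in \eqref{p2} follows from \eqref{Gamma} and $\|T_\xi\|_{HS}\le\sqrt2|\xi|$. Finally,
\[
T_{\bar\xi}(c,c')-\overline{T_\xi(c,c')}=2i\tau\sum_jc_j'\bar\xi_j ,
\]
and the right side has Hilbert--Schmidt norm $2\tau|\xi|$. This gives the third bound.
\end{proof}

The last inequality in \eqref{p2} is the key property: the Levi form is almost invariant under complex conjugation of $\xi$. In what follows, $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$.

\begin{lemma}\label{lem-id}
Let $F$ be a locally Lipschitz map from an open subset of $\R^2$ to $\C^d\setminus\{0\}$. Put $b=\sum_jp_j(F)\db F_j$ and $Y=4(\operatorname{Re}b,\operatorname{Im}b)$. Then, in the sense of distributions,
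\begin{equation}\label{ident}
\triangle\,p(F)=\dv Y+4q_F(\partial F)^2-4q_F(\db F)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $F$ is smooth, and let $a=\sum_jp_j(F)\partial F_j$. Then $\partial\,p(F)=a+\bar b$. In $\db a-\partial b$, the terms with second derivatives of $F$ cancel, and so do those with $\partial^2p/\partial\zeta_j\partial\zeta_k$. What remains is
\[
\db a-\partial b=q_F(\partial F)^2-q_F(\db F)^2 .
\]
Hence $\db\partial\,p(F)=q_F(\partial F)^2-q_F(\db F)^2+2\operatorname{Re}\partial b$, which is \eqref{ident}. The general case follows because mollifications of $F$ converge locally uniformly and in $H^1_{loc}$.
\end{proof}

The next lemma is the main step. It treats scalar leading coefficients.

\begin{lemma}\label{lem-main}
Suppose that $A=\sigma I$ satisfies \eqref{coef} in $B_5$. Let $U\in H^1(B_5;\R^d)$ be bounded, with $|\dv(\sigma\nabla U)|\le\mu|U|$ and $\mu\ge1$. Then
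\[
\sup_{B_2}|U|\le e^{C\cN(\mu)}\Big(\sup_{B_1}|U|\Big)^{\frac1{33}}\Big(\sup_{B_5}|U|\Big)^{\frac{32}{33}},
\]
where $C$ depends only on $\omega$ and $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $U\not\equiv0$ in $B_4$. We will fix a small $\kappa\in(0,1)$ and a large $N_0$, depending only on $\omega$ and $\Lambda$. The constants $C$ in Steps 1--3 do not depend on $\kappa$. Let $N\ge\max\{N_0,\kappa^{-1}\}\cN(\mu)$ and set
\[
\eps=\omega(1/N),\qquad \tau=\frac\kappa{\eps^2N}.
\]
We have $\eps^2N\ge1$ by \eqref{dini}, so $\tau\le1$. Also $\eps\le1$ for large $N_0$. The choice of $N$ gives $\mu\le\kappa N/\eps$. Consequently
\begin{equation}\label{param}
\frac\mu N\le\eps N\le N,\qquad \tau\eps^2N^2+\frac{\mu^2}{\tau N^2}\le2\kappa N .
\end{equation}

\emph{Step 1: a first order system.} Let $g=\dv(\sigma\nabla U)$, modified on a null set so that $|g|\le\mu|U|$ everywhere. Define
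\[
G_k(x)=x_k\int_0^1g(tx)\,t\,dt,\quad k=1,2,\qquad G=G_1+iG_2 .
\]
Then $\partial_1G_1+\partial_2G_2=g$ in the sense of distributions. This is a direct computation for smooth $g$, and it extends by density since $g\mapsto G$ is bounded on $L^2$. Moreover,
\begin{equation}\label{Gbound}
|G(x)|\le\mu|x|\int_0^1|U(tx)|\,dt .
\end{equation}
So there is a locally Lipschitz $W:B_5\to\R^d$ with $W(0)=0$ and
\[
\partial_2W=\sigma\partial_1U-G_1,\qquad \partial_1W=-\sigma\partial_2U+G_2 .
\]
In complex notation, $i\db W=-\sigma\db U+\frac12G$.

Let $s^2$, with $s>0$, be the mollification of $\sigma$ at scale $1/N$. On $\overline{B_4}$, put
\[
F=sU+is^{-1}W,\qquad m=\db\log s,\qquad \nu=\tfrac12\big(1-\sigma s^{-2}\big).
\]
Then $|m|\le C\eps N$ and $|\nu|\le C\eps\le\frac14$ for large $N_0$. Differentiating gives $\db F=m\bar F+2\nu s\,\db U+G/(2s)$. Since $2sU=F+\bar F$, this becomes
\begin{equation}\label{system}
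\db F=m\bar F+\nu\big(\db F+\overline{\partial F}-mF-m\bar F\big)+\frac G{2s}.
\end{equation}
Note that $m$ and $\nu$ are scalars.

Let $p$ be given by Lemma \ref{lem-p} for the chosen $\tau$, and let $\psi=p(F)$, with $\psi=-\infty$ where $F=0$. At a point where $F\ne0$, we apply the seminorm $q=q_F$ to \eqref{system}. By \eqref{p2}, $q(F)=0$ and $q(\bar F)\le\sqrt\tau$. Therefore
\[
q(\db F)\le\tfrac13q(\partial F)+C\sqrt\tau\,\eps\Big(N+\frac{|\nabla F|}{|F|}\Big)+\frac{C|G|}{\sqrt\tau\,|F|}.
\]
Lemma \ref{lem-id} now shows that, in the open set $B_4\cap\{F\ne0\}$,
\begin{equation}\label{sub}
\triangle\psi\ge\dv Y-C\tau\eps^2\Big(N+\frac{|\nabla F|}{|F|}\Big)^2-\frac{C|G|^2}{\tau|F|^2}.
\end{equation}
In the same set, \eqref{p1} and \eqref{system} give
\begin{equation}\label{Ybound}
|Y|\le C\eps\Big(N+\frac{|\nabla F|}{|F|}\Big)+\frac{C|G|}{|F|}.
\end{equation}

\emph{Step 2: the weight.} Let $c_0$ be a small absolute constant. Define $\widetilde Y=Y$ at the points of $B_4$ where $F\ne0$ and $|Y|\le c_0N/\log N$, and $\widetilde Y=0$ elsewhere. Set
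\[
\Psi(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\cdot\widetilde Y(y)\,dy,\qquad\text{so that }\triangle\Psi=\dv\widetilde Y .
\]
For $x,y\in\overline{B_4}$ we have $|\Psi(x)|\le C\|\widetilde Y\|_{L^\infty}$ and the standard bound
\[
|\Psi(x)-\Psi(y)|\le C\|\widetilde Y\|_{L^\infty}|x-y|\log\frac{30}{|x-y|},
\]
with absolute constants. Moreover, $Nh\log\frac{30}h\le C(1+Nh)\log N$ for $0<h\le8$. Thus we can fix $c_0$ so that, in $\overline{B_4}$,
\begin{equation}\label{Psi}
|\Psi|\le\frac N{100},\qquad |\Psi(x)-\Psi(y)|\le\frac{1+N|x-y|}{100}.
\end{equation}
Our weight is
\[
\Phi=N\varphi+\Psi,\qquad \varphi(x)=-\frac1{\max\{|x|,\frac14\}}.
\]
We have $\triangle\varphi=-|x|^{-3}$ for $|x|>\frac14$. If $\frac25\le|x|\le4$ and $0\le t\le1$, then $\varphi(x)-\varphi(tx)\ge\frac14(1-t)$. For such $x$ and $t$, \eqref{Psi} yields
\begin{equation}\label{mono}
\Phi(tx)\le\Phi(x)+1-\tfrac15N(1-t).
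\end{equation}

\emph{Step 3: location of the maximum.} The function $\psi-\Phi$ is upper semicontinuous on $\overline{B_4}$. It attains a finite maximum at some point $x_0$. We claim that
\begin{equation}\label{claim}
|x_0|\le\tfrac12\quad\text{or}\quad|x_0|\ge3 .
\end{equation}
Suppose that $\frac12<|x_0|<3$, and let $M=e^{\psi(x_0)}$. By maximality and \eqref{p1},
\begin{equation}\label{global}
|U(y)|\le C|F(y)|\le CMe^{\Phi(y)-\Phi(x_0)}\quad\text{for all }y\in\overline{B_4}.
\end{equation}
By \eqref{Psi}, $|\Phi-\Phi(x_0)|\le C$ in $B_{2/N}(x_0)$. So \eqref{grad} and \eqref{param} give $|\nabla U|\le CNM$ in $B_{1/N}(x_0)$. In the same disc, \eqref{Gbound}, \eqref{mono} and \eqref{global} give
\[
|G|\le C\mu M\int_0^1e^{-N(1-t)/5}\,dt\le\frac{C\mu}NM .
\]
It follows that $|\nabla F|\le CNM$ in $B_{1/N}(x_0)$. By continuity, $|F|\ge M/4$ in some smaller disc $B'$ centered at $x_0$. Hence, almost everywhere in $B'$,
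\[
\frac{|\nabla F|}{|F|}\le CN,\qquad \frac{|G|}{|F|}\le\frac{C\mu}N .
\]
Inserting this in \eqref{Ybound} and using \eqref{param}, we get $|Y|\le C\eps N$ in $B'$. By \eqref{loglim}, this is at most $c_0N/\log N$ if $N_0$ is large. Thus $\widetilde Y=Y$ almost everywhere in $B'$. Now \eqref{sub} and \eqref{param} show that
\[
\triangle(\psi-\Phi)\ge\frac N{64}-C\Big(\tau\eps^2N^2+\frac{\mu^2}{\tau N^2}\Big)\ge\Big(\frac1{64}-2C\kappa\Big)N\quad\text{in }B'.
\]
We fix $\kappa$ so that the right side is positive. Then $\psi-\Phi$ is continuous and strictly subharmonic in $B'$, and it cannot have a maximum at $x_0$. This proves \eqref{claim}.

\emph{Step 4: conclusion.} Write $M_r=\sup_{B_r}|U|$. By \eqref{grad}, \eqref{Gbound} and $W(0)=0$, we have $|F|\le C\mu M_1$ in $\overline{B_{1/2}}$ and $|F|\le C\mu M_5$ in $\overline{B_4}$. Also $\varphi\le-\frac12$ in $B_2$, $\varphi\ge-4$ everywhere, and $\varphi\ge-\frac13$ for $|x|\ge3$. Combining these facts with \eqref{claim} and \eqref{Psi}, we arrive at
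\[
M_2\le C\mu\big(e^{4N}M_1+e^{-N/8}M_5\big)\quad\text{for all }N\ge N_1:=\max\{N_0,\kappa^{-1}\}\cN(\mu).
\]
If $M_1=0$, let $N\to\infty$. If $M_5/M_1\ge e^{33N_1/8}$, choose $N$ with $e^{33N/8}=M_5/M_1$. In the remaining case, $M_2\le M_5\le e^{N_1/8}M_1^{1/33}M_5^{32/33}$. The lemma follows in each case.
\end{proof}

To reduce a matrix $A$ to a scalar, we use isothermal coordinates. We include the classical construction in order to cover boundary points.

\begin{lemma}\label{lem-chart}
Every $x_0\in D$ has a neighborhood with a bi-Lipschitz $C^1$ change of variables $y=\chi(x)$ such that
\begin{equation}\label{iso}
\int A\nabla u\cdot\nabla f\,dx=\int\sigma\nabla_yu\cdot\nabla_yf\,dy,
\end{equation}
where $\sigma I$ satisfies \eqref{coef} with a larger $\Lambda$. The size of the neighborhood and all constants depend only on $\omega$, $\Lambda$ and $\min\{1,\operatorname{dist}(x_0,\partial D)\}$. If $x_0\in\partial D$, there is such a map, with constants depending also on $D$, from a neighborhood of $x_0$ in $\overline D$ onto a half-disc. It sends $\partial D$ to the flat side.
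\end{lemma}

\begin{proof}
In the boundary case, we first flatten the graph of $\partial D$. This preserves \eqref{coef} with a larger $\Lambda$, and we then work in half-discs. Translate $x_0$ to the origin and dilate by a small factor $r$. Put $A_1=A/\sqrt{\det A}$ and $h=(A_1(0)-A_1)e_2$. The terms involving $h$ in \eqref{schauder} are at most $C\omega(r)+C\int_0^r\omega(s)\frac{ds}s$, which tends to zero with $r$.

Solve $\dv(A_1\nabla w)=\dv h$ with $w\in H_0^1(B_2)$, and set $v=x_2+w$. Then $\dv(A_1\nabla v)=0$. By the energy estimate and \eqref{schauder}, $\nabla v$ is uniformly close to $e_2$ in $B_1$. Define $v^*$ by $\nabla v^*=RA_1\nabla v$, where $R(a,b)=(b,-a)$, and let $\chi=(v^*,v)$. The differential $D\chi$ is uniformly close to a fixed invertible matrix, so $\chi$ is bi-Lipschitz for small $r$. Since $A_1RA_1=R$, we have
\[
D\chi\,A_1\,D\chi^T=(A_1\nabla v\cdot\nabla v)I=(\det D\chi)I .
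\]
This gives \eqref{iso} with $\sigma=\sqrt{\det A}\circ\chi^{-1}$. In the boundary case, $v=0$ on the flat side and $\partial_2v>0$. So the image contains a half-disc centered at $\chi(0)$, to which we restrict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
First let $A=\sigma I$ in $B_6$, and allow infinitely many components. The local boundedness estimate in the plane \cite[Theorem 8.17]{GT} gives
\[
\sup_{B_5}|U_j|\le C\big(\|U_j\|_{L^2(B_6)}+\|\dv(\sigma\nabla U_j)\|_{L^2(B_6)}\big).
\]
Summing the squares, we get $\sup_{B_5}|U|\le C\mu\|U\|_{L^2(B_6)}$. In the same way, $\sup_{B_1}|U|\le C\mu\|U\|_{L^2(B_{3/2})}$, and
\[
\eta_J=\sup_{B_5}\Big(\sum_{j>J}U_j^2\Big)^{1/2}\to0\quad\text{as }J\to\infty .
\]
The finite vector $\widetilde U=((U_j)_{j\le J},\eta_J)$ has a constant last component and satisfies $|U|\le|\widetilde U|$. Hence $|\dv(\sigma\nabla\widetilde U)|\le\mu|\widetilde U|$. We apply Lemma \ref{lem-main} to $\widetilde U$ and let $J\to\infty$. This gives
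\begin{equation}\label{threeL2}
\|U\|_{L^2(B_2)}\le e^{C\cN(\mu)}\|U\|_{L^2(B_{3/2})}^{\frac1{33}}\|U\|_{L^2(B_6)}^{\frac{32}{33}} .
\end{equation}
By scaling, \eqref{threeL2} holds for all smaller discs with the same ratios of radii.

Inequalities of this form can be composed: the exponents multiply and the constants $C$ add. The usual chain of discs \cite{ARRV} therefore gives
\begin{equation}\label{chain}
\|U\|_{L^2(K)}\le e^{C\cN(\mu)}\|U\|_{L^2(B)}^\theta\|U\|_{L^2(O)}^{1-\theta}
\end{equation}
whenever $O$ is open and connected, $K\subset O$ is compact and $B\subset O$ is a disc. Here $C$ and $\theta$ depend on $\omega$, $\Lambda$ and the three sets.

For a general $A$, the change of variables in Lemma \ref{lem-chart} has a bounded Jacobian with bounded inverse. It only replaces $\mu$ by $C\mu$, which is harmless by \eqref{Nprop}. So \eqref{chain} holds in each chart, with uniform constants. Chaining finitely many charts yields \eqref{chain} for $A$, and \eqref{three} is a special case.
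\end{proof}

Let $\Omega'$ be the union of the discs $B_{\delta/2}(z_j)$ from Assumption (B), and let $\mathcal V$ be the form domain of $H$. Thus $\mathcal V=H^1_0(D)$ or $\mathcal V=H^1(D)$.

\begin{corollary}\label{cor}
Suppose that Assumptions (A) and (B) hold. Let $U_j\in\mathcal V$ be real, with $|U|\in L^2(D)$ and
\[
\int_DA\nabla U_j\cdot\nabla f=-\int_Dg_jf\quad\text{for all }f\in\mathcal V,
\]
where $|g|\le\mu|U|$ and $\mu\ge1$. Then $\|U\|_{L^2(D)}\le e^{C\cN(\mu)}\|U\|_{L^2(\Omega')}$.
\end{corollary}

\begin{proof}
It is enough to show that
\begin{equation}\label{interp}
\|U\|_{L^2(D)}\le e^{C\cN(\mu)}\|U\|_{L^2(\Omega')}^\theta\|U\|_{L^2(D)}^{1-\theta}.
\end{equation}
If $D=\R^2$, we apply \eqref{three} to $B_{\delta/2}(z_j)\subset B_2(z_j)\subset B_4(z_j)$. The middle discs cover the plane and the large discs have bounded overlap. Summing the squares with H\"older's inequality gives \eqref{interp}.

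Let $D$ be bounded. In a boundary chart from Lemma \ref{lem-chart}, we reflect $\sigma$ evenly. We reflect $U$ oddly in the Dirichlet case and evenly in the Neumann case. The coefficient keeps its modulus of continuity, and the differential inequality holds in the whole disc. We use \eqref{chain} there, with $B$ compactly contained in the original half-disc. This controls $U$ near the boundary point by its norm on a compact subset of $D$. That norm is controlled from $\Omega'$ by \eqref{chain} with $O=D$. A finite covering of $\overline D$ gives \eqref{interp}.
\end{proof}

\section{Proof of the spectral inequality}

From now on, $\|\cdot\|$ and $\|\cdot\|_E$ denote the norms of $L^2(D,\rho\,dx)$ and $L^2(E,\rho\,dx)$. They are equivalent to the unweighted norms. We replace $H$ by $H+\Lambda\|V\|_{L^\infty}$, so that $V\ge0$ and $H\ge0$. This changes $\mu$ in Theorem \ref{th1} by a bounded factor. For $T\le1$, it also changes the solutions of \eqref{heat} by a bounded factor.

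\begin{lemma}\label{lem-K}
If $\mu\ge2+\|V\|_{L^\infty}$ and $\phi\in\Ran(P_\mu(H))$, then
\begin{equation}\label{K}
\|\phi\|\le e^{C_1\cN(\mu)}\sum_{j\ge0}(2\mu)^{-j}\|H^j\phi\|_{\Omega'},
\end{equation}
where $C_1$ does not depend on $V$.
\end{lemma}

\begin{proof}
Since $H$ is real, we may assume that $\phi$ is real. Put $U_j=(2\mu)^{-j}H^j\phi$. Then $U_j$ is in the domain of $H$, $\|U_j\|\le2^{-j}\|\phi\|$, and
\begin{equation}\label{chainU}
\dv(A\nabla U_j)=VU_j-2\mu\rho\,U_{j+1}.
\end{equation}
So $|\dv(A\nabla U)|\le3\Lambda\mu|U|$. As $U_0=\phi$, the estimate follows from Corollary \ref{cor} and \eqref{Nprop}.
\end{proof}

It remains to estimate $H^j\phi$ on $\Omega'$ by the observed quantity. We use the following interpolation lemma.

\begin{lemma}\label{lem-poly}
Let $w$ be a smooth function on $[-1,1]$ with values in a Hilbert space. Suppose that $a>0$ and $\|w^{(k)}(t)\|\le a^kM$ for all $k$ and $t$. If $J\ge128a$ is an integer, then for $0\le k\le2J$,
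\[
a^{-k}\|w^{(k)}(0)\|\le\Big(\frac{32J}a\Big)^{2J}\|w\|_{L^2(-1,1)}+2\cdot16^{-J}M .
\]
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $w$ at $0$ of degree $4J-1$. On $[-1,1]$,
\[
\|w-P\|\le\frac{a^{4J}}{(4J)!}M\le(a/J)^{4J}M .
\]
The normalized Legendre polynomial of degree $n$ is bounded by $(n+\frac12)^{1/2}3^n$ on the complex unit disc. Expanding $P$ in these polynomials, we find that $\|P\|\le4^{4J}\|P\|_{L^2(-1,1)}$ on that disc. Cauchy's estimate gives
\[
\|w^{(k)}(0)\|\le k!\,16^{2J}\big(\|w\|_{L^2(-1,1)}+2(a/J)^{4J}M\big).
\]
We conclude using $k!\,a^{-k}\le(2J/a)^{2J}$ and $(32a/J)^{2J}\le16^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mu$ and $\phi$ be as in Lemma \ref{lem-K}. The wave equation associated with $H$ has propagation speed at most $\Lambda$. This requires only the pointwise bounds on the coefficients, see \cite{CS}. With $t_0=\delta/(4\Lambda)$, it follows that $\cos(t\sqrt H)\phi$ and $\cos(t\sqrt H)(\chi_\Omega\phi)$ agree on $\Omega'$ for $|t|\le t_0$. Hence
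\[
w(t)=\cos(t\,t_0\sqrt H)\phi\,\big|_{\Omega'}
\]
satisfies $\|w(t)\|_{\Omega'}\le\|\phi\|_\Omega$ on $[-1,1]$.

Lemma \ref{lem-poly} applies with $a=t_0\sqrt\mu$ and $M=\|\phi\|$, and we have
\[
a^{-2j}\|w^{(2j)}(0)\|_{\Omega'}=\mu^{-j}\|H^j\phi\|_{\Omega'}.
\]
We use that lemma for $j\le J$ and the bound $\|H^j\phi\|\le\mu^j\|\phi\|$ for $j>J$. This gives
\[
\sum_{j\ge0}(2\mu)^{-j}\|H^j\phi\|_{\Omega'}\le3\Big(\frac{32J}a\Big)^{2J}\|\phi\|_\Omega+2^{1-J}\|\phi\| .
\]
Take $J=\lceil C'\cN(\mu)\rceil$ with $C'$ large. By \eqref{Nprop}, we then have $J\ge128a$, $\log(32J/a)\le C\log\mu$ and $2^{1-J}e^{C_1\cN(\mu)}\le\frac12$. We insert the last display in \eqref{K} and absorb the term with $\|\phi\|$. This proves \eqref{main}.
\end{proof}

\section{Observability inequality}

The factor $\log\mu$ in \eqref{main} would force a condition stronger than \eqref{dini} if we deduced observability from Theorem \ref{th1}. We avoid it by applying Lemma \ref{lem-poly} directly to the heat flow. The rest of the argument is the telescoping method of \cite{M10}.

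\begin{lemma}\label{lem-low}
There is $C_2\ge1$ with the following property. Let $\mu\ge2+\|V\|_{L^\infty}$, $N=\cN(\mu)$ and $S=C_2\,\omega(1/N)$. Then, for all $\phi\in\Ran(P_\mu(H))$,
\[
\|e^{-SH}\phi\|\le e^{C_2N}\Big(\int_0^S\|e^{-tH}\phi\|_\Omega^2\,dt\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil C'N\rceil$ with $C'$ large, and set
\[
s=\frac J{128\mu},\qquad \phi_s=e^{-sH}\phi,\qquad w(t)=e^{-(1+t)sH}\phi\,\big|_{\Omega'}.
\]
Lemma \ref{lem-poly} applies with $a=s\mu=J/128$ and $M=e^a\|\phi_s\|$. Here $a^{-j}\|w^{(j)}(0)\|_{\Omega'}=\mu^{-j}\|H^j\phi_s\|_{\Omega'}$. Splitting the sum at $j=J$ as before, we obtain
\[
\sum_{j\ge0}(2\mu)^{-j}\|H^j\phi_s\|_{\Omega'}\le2\cdot4096^{2J}\|w\|_{L^2(-1,1)}+2^{1-J}\|\phi_s\| .
\]
We apply \eqref{K} to $\phi_s$ and absorb the last term. Since $s^{-1}\le128N^{3/2}$, this yields
\[
\|\phi_s\|\le e^{CN}\Big(\int_0^{2s}\|e^{-tH}\phi\|_\Omega^2\,dt\Big)^{1/2}.
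\]
By \eqref{defN}, $2s\le CN/\mu=C\omega(1/N)$. The lemma follows because $\|e^{-tH}\phi\|$ is nonincreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $u(t)=e^{-tH}u_0$ and $\mathcal O=(\int_0^T\|u(t)\|_\Omega^2\,dt)^{1/2}$. Define
\[
N_k=2^k,\qquad \mu_k=\frac{N_k}{\omega(2^{-k})},\qquad S_k=C_2\,\omega(2^{-k}),\qquad t_k=6\sum_{i\ge k}S_i .
\]
Then $\cN(\mu_k)=N_k$ and $\mu_kS_k=C_2N_k$. The Dini condition gives
\begin{equation}\label{time}
t_k\le\frac{6C_2}{\log2}\int_0^{2^{1-k}}\frac{\omega(s)}s\,ds<\infty .
\end{equation}
Fix $k_*\ge1$ such that $\mu_k\ge2+\|V\|_{L^\infty}$ and $S_k\le1$ for all $k\ge k_*$. Let $k_0\ge k_*$ be the least integer with $2^{1-k_0}\le r$, so that $N_{k_0}\le C/r$. If $c=\frac{\log2}{6C_2}$, then \eqref{time} and the assumption on $r$ give $t_{k_0}\le T$.

Let $k\ge k_0$ and $y_k=\|u(t_k)\|$. For $t\in[t_k-S_k,t_k]$ we have $t-t_{k+1}\ge5S_k$, and therefore
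\[
\|(I-P_{\mu_k}(H))u(t)\|\le e^{-5C_2N_k}y_{k+1}.
\]
We apply Lemma \ref{lem-low} to $P_{\mu_k}(H)u$ on this time interval. Together with the last bound, it gives
\[
y_k\le e^{C_2N_k}\mathcal O+2e^{-4C_2N_k}y_{k+1}.
\]
Multiplying by $e^{-2C_2N_k}$ and using $N_{k+1}=2N_k$, we find
\[
e^{-2C_2N_k}y_k-e^{-2C_2N_{k+1}}y_{k+1}\le e^{-C_2N_k}\mathcal O .
\]
Since $y_k\le\|u_0\|$, summation over $k\ge k_0$ gives $y_{k_0}\le e^{2C_2N_{k_0}}\mathcal O$. As $\|u(T)\|\le y_{k_0}$, we obtain \eqref{obs}. For $\omega(r)=r^\beta$, we can take $r$ comparable to $T^{1/\beta}$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Choose balls $\Omega'=B_{\delta/2}(z_0)\subset B_\delta(z_0)\subset\Omega$. We use the global Carleman estimate for the Dirichlet Laplacian, see \cite{FI} and \cite[Chapter 3]{LLR}. It provides $\varphi\in C^2(\overline D)$ and $C,N_0>0$ such that
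\[
N^3\|e^{N\varphi}f\|_{L^2(D)}^2\le C\|e^{N\varphi}\triangle f\|_{L^2(D)}^2+CN^3\|e^{N\varphi}f\|_{L^2(\Omega')}^2
\]
for all $N\ge N_0$ and $f\in H^2(D)\cap H_0^1(D)$.

Let $U_j$ be defined as in the proof of Lemma \ref{lem-K}. By \eqref{chainU}, $U_j\in H^2(D)\cap H^1_0(D)$ and $|\triangle U|\le3\Lambda\mu|U|$. We sum the Carleman estimate over $j$ and take $N=C'\mu^{2/3}$ with $C'$ large. The term with $\triangle U$ is absorbed by the left side. This proves \eqref{K} with $\cN(\mu)=\mu^{2/3}$, which corresponds to $\omega(r)=\sqrt r$.

The proofs of Theorems \ref{th1} and \ref{th2} use only \eqref{K}, Lemma \ref{lem-poly}, finite propagation speed and the spectral theorem. They therefore apply unchanged in dimension $n$, and $\rho$ enters the constants only through $\Lambda$.
\end{proof}

\end{document}
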